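\documentclass[a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,enumitem,etoolbox}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\AtEndEnvironment{Definition}{\hfill$\Diamond$}
\AtEndEnvironment{Example}{\hfill$\Diamond$}
\AtEndEnvironment{Remark}{\hfill$\Diamond$}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
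\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Symmetric powers, monoids and unstable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karagueuzian and Symonds proved that the symmetric powers of a representation of a finite group over a finite field have only finitely many indecomposable summands. We settle the corresponding problem for finite monoids: finiteness holds for all of them precisely when the field is algebraic over a finite field. In particular, it holds for the full matrix monoids $M_n(\F_q)$. More generally, we prove finiteness for every finitely copresented unstable module over the Steenrod algebra, viewed as a module over its endomorphism ring. This includes the mod $p$ cohomology of any finite group, acted on by its automorphisms or by its double Burnside ring.
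\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the indecomposable summands of polynomial rings, and of cohomology rings, under the action of a finite monoid.

\subsection{Symmetric powers for groups}

Let $V$ be a representation of a finite group in characteristic $p$. The group algebra is usually wild, and the tensor powers of $V$ can have infinitely many nonisomorphic indecomposable summands. Symmetric powers behave much better. Following computations in special cases, see e.g.\ \cite{AF,Gl}, Karagueuzian and Symonds \cite{KS} proved that over a finite field the symmetric algebra $S(V)$ is \emph{indecomposably finite}: only finitely many indecomposables occur as summands of the $S^d(V)$, $d\ge0$. Their work is the basis of Symonds' degree bound in modular invariant theory \cite{Sy11}. Symonds later removed the restriction on the field \cite{Sy13}, see also \cite{Sy22}.

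Bleher and Chinburg \cite[\S1]{BC} raised the problem of which other graded rings with a group action are indecomposably finite, and obtained positive answers for curves and certain surfaces. In general the answer is negative \cite{Sy13}. One natural family is the mod $p$ cohomology of a finite group, acted on by the automorphisms of the group. The composition factors of these modules have been studied, see \cite{Ku} and the references there, but we know of no general finiteness theorem for their summands.

\subsection{Symmetric powers for monoids}

All $n\times n$ matrices act on the polynomial ring in $n$ variables, whether or not they are invertible. The problem of describing the resulting modules for the monoid $M_n(\F_q)$ goes back at least to Glover's work \cite{Gl} on $M_2(\F_p)$. It matters in topology, since $\F_p[M_n(\F_p)]$ is the ring of all Steenrod algebra endomorphisms of $H^*((\mathbb Z/p)^n)$ \cite{AGM}, and governs the stable splitting of the classifying space \cite{HK}. We refer to \cite{CK,Wo} for more on this problem.

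One is thus led to ask whether the theorem of Karagueuzian and Symonds holds for $M_n(\F_q)$, and for finite monoids in general. We have not seen this stated as a conjecture, and to our knowledge it is open already for $M_3(\F_p)$. The proofs for groups use that $S(V)$ is a finite module over its invariants, whereas the only invariants of $M_n(\F_q)$ are the constants. They also show that the multiplicities of the summands are eventually quasi-polynomial, which is false for $M_2(\F_p)$, see Example~\ref{E:notpoly}.

\subsection{What we do}

We use Steenrod operations in place of invariants. In Section~\ref{S:unstable} we filter unstable modules by a number which we call the level. Up to terms of lower level, kernels of maps of unstable modules turn out to be modules over a Frobenius power of a Dickson algebra. We deduce that the finitely copresented unstable modules form an abelian category (Theorem~\ref{T:abelian}). This extends results on injective resolutions due to Henn \cite{He} and to Cuong and Schwartz \cite{CS}.

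In Section~\ref{S:summands} we give a criterion for indecomposable finiteness over any finite-dimensional algebra, which allows an induction on the level. It yields our main result, Theorem~\ref{T:main}: \emph{every finitely copresented unstable module is indecomposably finite over its endomorphism ring}. There are two applications.
\begin{enumerate}
\item The algebra $S(V)$ is indecomposably finite for all representations $V$ of all finite monoids over a field $k$ if and only if $k$ is algebraic over a finite field (Theorem~\ref{T:monoid}).
\item Every Noetherian unstable algebra is indecomposably finite over its ring of Steenrod algebra endomorphisms. This covers the mod $p$ cohomology of finite groups and of classifying spaces of compact Lie groups (Corollary~\ref{C:cohomology}).
\end{enumerate}
The arguments do not use \cite{KS} or \cite{Sy13}.

\section{Unstable modules}\label{S:unstable}

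We fix a prime $p$. Throughout this section $B,U,V,W$ are finite-dimensional $\F_p$-vector spaces, and unadorned tensor products are over $\F_p$.

\subsection{Definitions}

Let $\cA$ be the mod $p$ Steenrod algebra and $\cU$ the category of unstable $\cA$-modules and maps of degree zero, see \cite{Sc}. The mod $p$ cohomology of the group $V$ is a tensor product of Hopf algebras $H^*V=\mathsf E\otimes\mathsf S$, naturally in $V$. Here $\mathsf S$ is the symmetric algebra on $V^*$, while $\mathsf E$ is the exterior algebra on $V^*$ for odd $p$, and $\mathsf E=\F_p$ for $p=2$.

The following facts can be found in \cite{LZ86,LS,La,Sc}.

\begin{Theorem}\label{T:standard}\leavevmode
\begin{enumerate}
\item Submodules and tensor products of finitely generated unstable modules are finitely generated.
\item Every finite unstable module embeds in a finite injective one. If $J$ is finite and injective, then $H^*V\otimes J$ is injective. Every finitely generated unstable module embeds in some such $H^*V\otimes J$.
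\item The functor $H^*V\otimes-$ on $\cU$ has a left adjoint $T_V$, which is exact and commutes with tensor products. There is a natural isomorphism of algebras $T_VH^*B\cong\prod_{\alpha\in\Hom(V,B)}H^*B$. The $\alpha$-component of the unit $\eta\colon H^*B\to H^*V\otimes T_VH^*B$ is induced by $(v,b)\mapsto\alpha(v)+b$.
\item Write $T_W^0$ for the degree zero part of $T_W$, and let $Y'\subset Y\subset H^*V$ be unstable submodules. Then $T_W^0(Y/Y')=0$ for all $W$ if and only if every $y\in Y$ of even degree has a power $y^{p^c}$ in $Y'$.
\end{enumerate}
\end{Theorem}

\begin{Definition}
A \textbf{standard injective} is a module $H^*V\otimes J$ with $J$ finite and injective. An unstable module is \textbf{finitely copresented} if it is the kernel of a map between standard injectives.
\end{Definition}

If $I$ is a standard injective, then $\End_\cU(I)$ is finite by Theorem~\ref{T:standard}(c), since $T_VI$ is finite-dimensional in each degree. Endomorphisms of a submodule extend to $I$, so finitely copresented modules have finite endomorphism rings.

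For an unstable algebra $K$, a \emph{$K$-$\cA$-module} is an unstable module $N$ with a $K$-action for which $K\otimes N\to N$ is $\cA$-linear. It is \emph{finitely generated} if it is a quotient of $K\otimes F$ for a finitely generated unstable module $F$. This is weaker than being finite over $K$. By Theorem~\ref{T:standard}(a), tensoring with a finitely generated unstable module preserves finite generation.

We need the classification of injectives by Lannes and Zarati \cite{LZ95}, see also \cite{Me}.

\begin{Theorem}\label{T:LZ}
The category of $H^*B$-$\cA$-modules is locally Noetherian. Each of its indecomposable injectives has the form $E\otimes L$, where $L$ is a summand in $\cU$ of some $H^*V$, and
\[E=H^*B\otimes_{H^*(B/W)}E'\]
for a subspace $W\subset B$ and a finite $H^*(B/W)$-$\cA$-module $E'$.
\end{Theorem}

Note that $E$ is finite over $H^*B$, and that $E\cong H^*W\otimes E'$ in $\cU$.

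\begin{Definition}
Let $r,e\ge0$ and $B=\F_p^r$. We write $K_{r,e}\subset H^*B$ for the unstable algebra of $p^e$-th powers in the Dickson algebra $\mathsf S^{GL(B)}$. For a subspace $U\subset V$ with $\codim U\le r$, let
\[\phi_U\colon K_{r,e}\to H^*(V/U)\subset H^*V\]
be induced by any $\alpha\colon V\to B$ with kernel $U$. These $\alpha$ form one $GL(B)$-orbit, so $\phi_U$ is well-defined. It makes $H^*(V/U)$ a finite $K_{r,e}$-module.
\end{Definition}

\begin{Remark}\label{R:free}
The algebra $K=K_{r,e}$ is polynomial, and $H^*B$ is a finite free $K$-module with a basis containing $1$. Hence $N\mapsto H^*B\otimes_KN$ is exact and faithful, and preserves finite generation. Moreover, the inclusion $N\to H^*B\otimes_KN$ splits, naturally in $N$, as a map of graded vector spaces. In particular, finitely generated $K$-$\cA$-modules are Noetherian.
\end{Remark}

\subsection{Weights}

The graded commutative algebra $H_*V$ acts on its dual $H^*V$. The elements killed by a homogeneous ideal $\fa$ form the orthogonal complement $\fa^\perp$. For $U\subset V$ let $\fm_U\subset H_*V$ be the ideal generated by the reduced homology of $U$, so that $\fm_{U+U'}=\fm_U+\fm_{U'}$.

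For subspaces $U_1,\dots,U_s$ of $V$, the space $(\fm_{U_1}\cdots\fm_{U_s})^\perp$ is the kernel of
\begin{equation}\label{Eq:Delta}
\Delta=\sum_{C\subset\{1,\dots,s\}}(-1)^{s-|C|}\sigma_C^*\colon H^*V\to H^*(V\times U_1\times\dots\times U_s),
\qquad\sigma_C(v,u_1,\dots,u_s)=v+\sum_{i\in C}u_i.
\end{equation}
Indeed, the dual of $\Delta$ projects each $H_*U_i$ onto reduced homology and then multiplies. The map $\Delta$ commutes with $\cA$ and with $H_*V$. In particular,
\[A_U^w:=(\fm_U^w)^\perp\subset H^*V\qquad\text{and}\qquad P^w(V):=A_V^w\]
are unstable modules.

Given a basis of $V$, the \emph{weight} of a monomial in $H^*V$ is its number of exterior factors plus the sum of the base $p$ digits of its polynomial exponents. Weight is subadditive under multiplication. The algebra $H_*V$ is a tensor product of exterior algebras and algebras $\F_p[\gamma]/(\gamma^p)$, on generators dual to the monomials of weight one. Hence $P^w(V)$ is spanned by the monomials of weight less than $w$, and $\bigcup_wP^w(V)=H^*V$. A splitting $V\cong V/U\times U$ gives
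\begin{equation}\label{Eq:A}
A_U^w=H^*(V/U)\otimes P^w(U).
\end{equation}
The primitives of $H^*V$ form the module $V^*\otimes F(1)$, where $F(1)$ is the free unstable module on a class of degree one. Dualizing the surjection $(\fm_V/\fm_V^2)^{\otimes w}\to\fm_V^w/\fm_V^{w+1}$ gives an embedding
\begin{equation}\label{Eq:P}
P^{w+1}(V)/P^w(V)\hookrightarrow\big(V^*\otimes F(1)\big)^{\otimes w}.
\end{equation}
So each $P^w(V)$ is finitely generated.

\begin{Proposition}\label{P:difference}
For any subspaces $U_1,\dots,U_s\subset V$ there is a $w$ with
\[(\fm_{U_1}\cdots\fm_{U_s})^\perp\subset A_{U_1}^w+\dots+A_{U_s}^w.\]
\end{Proposition}

\begin{proof}
Write $Y$ for the left-hand side and put $n=\dim V$.

\emph{Step 1: group algebras.} Let $R=\F_p[V^{(\N)}]$. It is generated by the elements $[v]_i$ given by $v\in V$ in position $i\in\N$. Let $\fn_U$ be the ideal generated by all $[u]_i-1$ with $u\in U$.

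By a theorem of Cohen \cite{Co}, see also \cite[Theorem 1.1]{HS}, the ideals of $\F_p[x_{a,i}\mid 1\le a\le b,\ i\in\N]$ that are stable under permutations of $\N$ satisfy the ascending chain condition. The Rees algebra $\bigoplus_j\fn_U^jt^j$ is an equivariant quotient of such a ring, being generated by the $[v]_i$ and the $([u]_i-1)t$. Thus the usual proof of the Artin--Rees lemma applies. Namely, for a stable ideal $\fb\subset R$, the ideal $\bigoplus_j(\fn_U^j\cap\fb)t^j$ is generated in degrees less than some $w$, whence $\fn_U^w\cap\fb\subset\fn_U\fb$. By induction on $s$ there is a $w$ with
\begin{equation}\label{Eq:AR}
\fn_{U_1}^w\cap\dots\cap\fn_{U_s}^w\subset\fn_{U_1}\cdots\fn_{U_s}.
\end{equation}
Each $\F_p[V^m]$ is a retract of $R$, compatibly with these ideals. So \eqref{Eq:AR} holds in all $\F_p[V^m]$ with the same $w$.

\emph{Step 2: powers.} For $W=\F_p^m$, the space $T_W^0H^*V$ consists of the functions on $\Hom(W,V)=V^m$, and $T_W^0\Delta$ is the iterated difference operator along $U_1^m,\dots,U_s^m$. Put $A=\sum_iA_{U_i}^w$. Exactness of $T_W^0$ and \eqref{Eq:AR} give
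\[T_W^0Y=(\fn_{U_1}\cdots\fn_{U_s})^\perp\subset\sum_i(\fn_{U_i}^w)^\perp=T_W^0A.\]
By Theorem~\ref{T:standard}(d), applied to $A\subset Y+A$, every homogeneous $y\in Y\cap\mathsf S$ has a power $y^{p^c}\in A$.

\emph{Step 3: roots.} Fix such $y$ and $c$, and put $q=p^c$. Choose a homogeneous basis of $\mathsf S$ over its subring of $q$-th powers, containing $1$. Let $\pi\colon\mathsf S\to\mathsf S$ take the $q$-th root of the coefficient of $1$. Then $\pi$ is additive, divides degrees by $q$, and satisfies $\pi(a^qb)=a\pi(b)$ and $\pi(1)=1$.

Let $U\subset V$, and use coordinates adapted to \eqref{Eq:A}. A monomial in $A_U^w\cap\mathsf S$ can be written as $a^qb$, where $a$ is a monomial in $A_U^w$ and all exponents of $b$ are less than $q$. The polynomial $\pi(b)$ has degree at most $n$ in the variables, so its monomials have weight at most $n$. Hence
\[\pi(A_U^w\cap\mathsf S)\subset A_U^{w+n}.\]
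The projection $H^*V\to\mathsf S$ preserves each $A_U^w$, so $y^q\in\sum_i(A_{U_i}^w\cap\mathsf S)$. It follows that $y=\pi(y^q)\in\sum_iA_{U_i}^{w+n}$, and this bound does not depend on $c$.

Finally, the graded dual $\Gamma$ of $\mathsf S$ is a subalgebra of $H_*V$, which acts only on the second factor of $\mathsf E\otimes\mathsf S$. The ideal $\prod_i(\fm_{U_i}\cap\Gamma)$ kills $Y$, and the part of $\mathsf S$ that it kills is $Y\cap\mathsf S$. Therefore
\[Y\subset\mathsf E\otimes(Y\cap\mathsf S)\subset\sum_iA_{U_i}^{w+2n}.\qedhere\]
\end{proof}

\subsection{Levels}

The following filtration is an analog of the one studied by Powell \cite{Po} and Djament \cite{Dj} for functors between vector spaces.

\begin{Definition}
For $r\ge0$ let $\cL_r$ be the Serre subcategory of $\cU$ generated by the modules $H^*(\F_p^r)\otimes F$ with $F$ finitely generated, and let $\cL_{-1}=0$. Its objects are said to have \textbf{level} at most $r$. An \textbf{$r$-ideal} of $H_*V$ is a finite product of ideals $\fm_U$ with $\codim U\le r$. We allow repeated factors, and the empty product $H_*V$.
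\end{Definition}

We let $H_*V$ act on the first factor of a standard injective $H^*V\otimes J$. By Proposition~\ref{P:difference} and \eqref{Eq:A},
\begin{equation}\label{Eq:level}
\text{a submodule of $H^*V\otimes J$ which is killed by an $r$-ideal lies in $\cL_r$.}
\end{equation}

The next proof uses the decomposition of $T_V$ into components, as in \cite{La,He}.

\begin{Lemma}\label{L:components}
Let $K=K_{r,e}$, let $N$ be a finitely generated $K$-$\cA$-module, and let $f\colon N\to H^*V\otimes J$ be a map in $\cU$ to a standard injective. Suppose that $J$ vanishes in degrees $\ge p^e$.
\begin{enumerate}
\item The image of $f$ is killed by an $r$-ideal.
\item There is a $K$-$\cA$-submodule $N_0\subset\ker f$ with $(\ker f)/N_0\in\cL_{r-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B=\F_p^r$. Every element of even degree in $(H^*B)^{GL(B)}$ has its $p^{e+1}$-th power in $K$. By Theorem~\ref{T:standard}(c,d), $T_V^0K$ is therefore the algebra of $GL(B)$-invariant functions on $\Hom(V,B)$. Its primitive idempotents are the indicator functions $\epsilon_U$ of the sets $\{\alpha\mid\ker\alpha=U\}$, for $\codim U\le r$.

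The algebra $T_VK$ acts on $T_VN$, and the unit satisfies $\eta(xz)=\eta(x)\eta(z)$ for $x\in K$ and $z\in N$. The $\epsilon_U$ have degree zero, so they act $\cA$-linearly. Let $g\colon T_VN\to J$ be adjoint to $f$. Then
\[f=\sum_Uf_U,\qquad f_U=(1\otimes g\epsilon_U)\eta,\]
and each $f_U$ is $\cA$-linear. An element $x\in K$ is a $p^e$-th power in $\mathsf S$, so Theorem~\ref{T:standard}(c) gives
\[\eta(x)\equiv\sum_U\phi_U(x)\otimes\epsilon_U\mod H^*V\otimes(T_VK)^{\ge p^e}.\]
Since $g$ vanishes in degrees $\ge p^e$, we get
\begin{equation}\label{Eq:linear}
f_U(xz)=\phi_U(x)f_U(z).
\end{equation}

(a). Write $N=KF$ for a finitely generated unstable submodule $F$. Choose $w$ with $f_U(F)\subset P^w(V)\otimes J$ for all $U$. The space $A_U^w$ contains $P^w(V)$ and is stable under multiplication by $H^*(V/U)$. So \eqref{Eq:linear} shows that $\fm_U^w$ kills $f_U(N)$. Hence $\prod_U\fm_U^w$ kills $f(N)$.

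(b). By \eqref{Eq:linear}, $N_0=\bigcap_U\ker f_U$ is a $K$-$\cA$-submodule of $\ker f$. The quotient $(\ker f)/N_0$ embeds in $\bigoplus_Uf_U(\ker f)$. By \eqref{Eq:level} it suffices to kill each $f_U(\ker f)$ by an $(r-1)$-ideal.

If $\codim U<r$, we can use $\fm_U^w$. Suppose that $\codim U=r$. On $\ker f$ we have $f_U=-\sum_{U'\ne U}f_{U'}$, so $f_U(\ker f)$ is killed by
\[\fm_U^w+\prod_{U'\ne U}\fm_{U'}^w\ \supset\ \prod_{U'\ne U}(\fm_U^w+\fm_{U'}^w)\ \supset\ \prod_{U'\ne U}\fm_{U+U'}^{2w}.\]
Here $U'\ne U$ has codimension at most $r$, so $U'\not\subset U$ and $\codim(U+U')<r$. Thus the last ideal is an $(r-1)$-ideal.
\end{proof}

\begin{Lemma}\label{L:cover}
Let $r,e\ge0$, and let $Y\in\cL_r$ be a submodule of a standard injective $I$. Then there are a finitely generated $K_{r,e}$-$\cA$-module $N$ and a map $h\colon N\to I$ in $\cU$ with $Y\subset h(N)$.
\end{Lemma}

\begin{proof}
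Let $\cS$ be the class of unstable modules all of whose images in standard injectives are killed by $r$-ideals. The generators of $\cL_r$ are finitely generated $K_{r,e'}$-$\cA$-modules for every $e'$, so they lie in $\cS$ by Lemma~\ref{L:components}(a). The class $\cS$ is closed under quotients and, by injectivity, under submodules.

It is also closed under extensions. Suppose that $Z'$ and $Z/Z'$ are in $\cS$, and let $f\colon Z\to H^*V\otimes J$. Choose an $r$-ideal $\fa$ killing $f(Z')$, and let $\Delta\colon H^*V\to H^*V'$ be the corresponding map \eqref{Eq:Delta}, where $V'=V\times\prod_iU_i$. Then $(\Delta\otimes1)f$ factors through $Z/Z'$, so its image is killed by an $r$-ideal $\prod_j\fm_{U'_j}$ of $H_*V'$. It is therefore killed by the $r$-ideal $\fb=\prod_j\fm_{U'_j\cap V}$ of $H_*V$. As $\Delta$ is $H_*V$-linear, $\fa\fb$ kills $f(Z)$.

Hence $\cL_r\subset\cS$. Writing $I=H^*V\otimes J$, Proposition~\ref{P:difference} gives $Y\subset\sum_UA_U^w\otimes J$ for some $w$, where $U$ runs over the subspaces of codimension at most $r$. Take $N=\bigoplus_UA_U^w\otimes J$, with $K_{r,e}$ acting on the summand for $U$ through $\phi_U$. This is finitely generated by \eqref{Eq:A}.
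\end{proof}

\subsection{Injective resolutions}

Let $\cI$ be the class of summands of standard injectives. It is closed under finite sums. Let $\cE_n$ be the class of $Y$ admitting an exact sequence $0\to Y\to I^0\to\dots\to I^n$ with all $I^j\in\cI$. Put $\cE_{-1}=\cU$ and $\cE=\bigcap_n\cE_n$. By adding complements, we see that $\cE_1$ is the class of finitely copresented modules.

For an exact sequence $0\to Y'\to Y\to Y''\to0$, the horseshoe lemma and Schanuel's lemma give the usual rules, cf.\ \cite[Proposition 1.4]{Bi}:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $Y',Y''\in\cE_n$, then $Y\in\cE_n$.
\item If $Y\in\cE_n$ and $Y''\in\cE_{n-1}$, then $Y'\in\cE_n$.
\item If $Y'\in\cE_{n+1}$ and $Y\in\cE_n$, then $Y''\in\cE_n$.
\end{enumerate}
So if two of the three terms lie in $\cE$, then so does the third. By (R2), the kernel of a map from an object of $\cE_1$ to an object of $\cE_0$ is in $\cE_1$.

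By (R2) and induction, each $\cE_n$ is closed under summands. Theorem~\ref{T:standard}(b) shows that $H^*V\otimes F\in\cE$ for finite $F$, so tensor products of objects of $\cI$ lie in $\cE$. Tensoring resolutions and applying (R2) repeatedly, we find that each $\cE_n$ is closed under tensor products.

The case $r=0$ of the next lemma is due to Cuong and Schwartz \cite{CS}. We include a proof, which follows Schwartz's method \cite{Sc} for resolving finite functors.

\begin{Lemma}\label{L:fg}
Every finitely generated $K_{r,e}$-$\cA$-module lies in $\cE$.
\end{Lemma}

\begin{proof}
We first treat finitely generated unstable modules. Let $n\ge0$ and assume that they all lie in $\cE_{n-1}$.

Consider the cobar complex $\bar H\to\bar H^{\otimes2}\to\cdots$ of the coalgebra $H=H^*(\mathbb Z/p)$. Its terms lie in $\cI$. Write $Z^s$ for its cocycles and $D^s$ for its coboundaries, so that $Z^1=F(1)$. The complex is graded by weight. The dual of $H$ is a tensor product of exterior and truncated polynomial algebras on generators of weight one, so the K\"unneth formula shows that $Z^s/D^s$ lives in weights at most $ps$. It is thus a subquotient of $P^{ps+1}(\mathbb Z/p)^{\otimes s}$, hence finitely generated, hence in $\cE_{n-1}$.

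If $m\le n$ and all $D^s$ are in $\cE_{m-1}$, then (R2) gives first $Z^s\in\cE_m$ and then $D^s\in\cE_m$, for all $s$. By induction on $m$ we get $F(1)\in\cE_n$. Now \eqref{Eq:P}, (R2) and (R1) show that all $P^w(V)$ lie in $\cE_n$. Any finitely generated unstable module embeds in some $P^w(V)\otimes J$ with $J$ finite. The cokernel is finitely generated, so the module lies in $\cE_n$ by (R2). This completes the induction on $n$.

Now let $N$ be a finitely generated $K$-$\cA$-module, where $K=K_{r,e}$. By Remark~\ref{R:free} and Theorem~\ref{T:LZ}, it embeds in a finite sum $\bigoplus_jE_j\otimes L_j$. It therefore embeds in $N'=\bigoplus_jE_j\otimes F_j$ for finitely generated submodules $F_j\subset L_j$. By the first part $N'\in\cE$, and $N'/N$ is again a finitely generated $K$-$\cA$-module. So (R2) and induction on $n$ put all such $N$ in every $\cE_n$.
\end{proof}

\begin{Theorem}\label{T:abelian}\leavevmode
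\begin{enumerate}
\item Every finitely copresented unstable module lies in $\cE$.
\item Finitely copresented modules are closed under kernels, cokernels, extensions and tensor products.
\item If $K$ is a Noetherian unstable algebra, then every finitely generated $K$-$\cA$-module is finitely copresented.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a). A submodule of $H^*V\otimes J$ has level at most $\dim V$. So it suffices to show $\cE_1\cap\cL_r\subset\cE$, which we do by induction on $r$. The case $r=-1$ is trivial.

Let $Y=\ker(\delta\colon I^0\to I^1)\in\cL_r$, where $I^j=H^*V_j\otimes J_j$. Choose $e$ so that $J_0$ and $J_1$ vanish in degrees $\ge p^e$, and take $h\colon N\to I^0$ from Lemma~\ref{L:cover}. There is an exact sequence
\begin{equation}\label{Eq:ses}
0\to\ker h\to\ker(\delta h)\xrightarrow{\ h\ }Y\to0.
\end{equation}
Let $f$ be $h$ or $\delta h$, and take $N_0\subset\ker f$ from Lemma~\ref{L:components}(b). Both $N_0$ and $N/N_0$ lie in $\cE$ by Lemma~\ref{L:fg}. The module $(\ker f)/N_0\in\cL_{r-1}$ is the kernel of a map from $N/N_0$ to a standard injective. Hence it lies in $\cE_1$, and in $\cE$ by induction. Thus $\ker f\in\cE$ in both cases, and \eqref{Eq:ses} gives $Y\in\cE$.

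(b). We have seen that $\cE_1$ is closed under kernels, extensions and tensor products. Since $\cE_1=\cE$, images and cokernels follow from (R3).

(c). We may assume that $K$ is connected, since it is a finite product of connected algebras. By Lannes' appendix to \cite{BZ}, there is a map of unstable algebras $K_{r,e}\to K$, for some $r$ and $e$, which makes $K$ a finite module. Now apply Lemma~\ref{L:fg}.
\end{proof}

\begin{Remark}
Modulo nilpotent modules, part (a) follows from the Lannes--Schwartz Artinian conjecture, proved in \cite{PS,SS}. We need it in $\cU$ itself, because passing to that quotient forgets the individual degrees.
\end{Remark}

\section{Indecomposable summands}\label{S:summands}

We now let a finite-dimensional algebra act, and decompose each degree.

\subsection{General theory}

Let $\Lambda$ be a finite-dimensional algebra over a field $k$. Ungraded modules are finite-dimensional, and so is each component of a graded module. We write $\add X$ for the class of summands of finite sums of copies of $X$.

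\begin{Definition}
A graded $\Lambda$-module $Y=\bigoplus_dY^d$, with $\Lambda$ preserving degrees, is \textbf{indecomposably finite} if there is a $\Lambda$-module $X$ with $Y^d\in\add X$ for all $d$.
\end{Definition}

A functor $\Phi$ from $\Lambda$-modules to vector spaces is \emph{coherent} if it is the cokernel of a map $\Hom_\Lambda(C',-)\to\Hom_\Lambda(C,-)$. Such functors are closed under finite sums, kernels and cokernels \cite{Au}. A coherent functor \emph{to $\Lambda'$-modules} is one equipped with an action of a finite-dimensional algebra $\Lambda'$.

Suppose that $\Lambda$ acts on an object $Y$ of a $k$-linear abelian category. A presentation of $C$ defines $\Hom_\Lambda(C,Y)$ as the kernel of a map between finite sums of copies of $Y$. Taking a cokernel then defines $\Phi(Y)$, functorially in $\Phi$ and $Y$. Thus $\Phi(Y)$ is built from $Y$ by finite sums, kernels and cokernels, and
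\begin{equation}\label{Eq:exact}
\omega(\Phi(Y))\cong\Phi(\omega(Y))\qquad\text{for every exact $k$-linear functor $\omega$.}
\end{equation}

\begin{Proposition}\label{P:criterion}
Let $Y$ be a graded $\Lambda$-module and $X$ a $\Lambda$-module. Suppose that $\Phi(Y)$ is indecomposably finite over $\Lambda'$ for every $\Lambda'$ and every coherent functor $\Phi$ to $\Lambda'$-modules with $\Phi(X)=0$. Then $Y$ is indecomposably finite.
\end{Proposition}

\begin{proof}
Adding summands to $X$ preserves the hypothesis. By Iyama \cite[Theorem 1.1]{Iy}, every $\Lambda$-module is a summand of one whose endomorphism algebra has finite global dimension. So we may assume that $\Lambda\in\add X$ and that $R=\End_\Lambda(X)^{\mathrm{op}}$ has finite global dimension.

Define coherent functors to $R$-modules by
\[\Omega_0=\Hom_\Lambda(X,-),\qquad\Omega_{i+1}=\ker(R\otimes_k\Omega_i\to\Omega_i).\]
Each $\Omega_i(X)$ is projective. For large $i$ all values of $\Omega_i$ are projective, so $\Omega_i(Y)$ is indecomposably finite. We show by descending induction that this holds for every $i$.

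Choose an $R$-module $Z$ such that $\add Z$ contains $R$ and all $\Omega_{i+1}(Y^d)$, and put $R'=\End_R(Z)$. The functor
\[\Phi=\Ext_R^1(\Omega_i(-),Z)^*\cong\ker\big(Z^*\otimes_R\Omega_{i+1}\to Z^*\otimes_k\Omega_i\big)\]
is coherent and vanishes on $X$. By hypothesis and duality, the $R'$-modules $\Ext_R^1(\Omega_i(Y^d),Z)$ have only finitely many indecomposable summands in total.

The inclusion $u_d\colon\Omega_{i+1}(Y^d)\to R\otimes_k\Omega_i(Y^d)$ is a map in $\add Z$. The functor $\Hom_R(-,Z)$ is a duality from $\add Z$ to projective $R'$-modules, and it takes $u_d$ to a projective presentation of $\Ext_R^1(\Omega_i(Y^d),Z)$. Any projective presentation is the direct sum of a minimal one, an isomorphism, and a map $P\to0$. Minimal presentations are unique up to isomorphism and respect direct sums. Hence there is a finite list of maps in $\add Z$ such that every $u_d$ is isomorphic to a direct sum of maps from the list. Taking cokernels shows that $\Omega_i(Y)$ is indecomposably finite.

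Finally, $\Omega_0$ is fully faithful because $\Lambda\in\add X$. So it takes nonisomorphic indecomposables to nonisomorphic indecomposables, and the claim for $Y$ follows from the claim for $\Omega_0(Y)$.
\end{proof}

\subsection{Summands of unstable modules}

Here $k=\F_p$. We start with actions that commute with a Dickson algebra.

\begin{Lemma}\label{L:noetherian}
Let $N$ be a finitely generated $K_{r,e}$-$\cA$-module on which $\Lambda$ acts by $K_{r,e}$-$\cA$-linear maps. Then $N$ is indecomposably finite over $\Lambda$.
\end{Lemma}

\begin{proof}
By Remark~\ref{R:free} it suffices to prove this with $H^*B$ in place of $K_{r,e}$. We work in the essentially small category of finitely generated $H^*B$-$\cA$-modules. Call an object \emph{good} if it is indecomposably finite for every action of a finite-dimensional algebra by endomorphisms. By Zorn's lemma there is a maximal Serre subcategory $\cS$ consisting of good objects.

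Suppose that $\cS$ is proper. As all objects are Noetherian, there is a $C\notin\cS$ whose proper quotients all lie in $\cS$. Let $\cS'$ be the Serre subcategory generated by $\cS$ and $C$. Each object of $\cS'$ has a finite filtration whose factors are objects of $\cS$ or nonzero subobjects of $C$.

Let $I$ be the injective hull of $C$ among all $H^*B$-$\cA$-modules. It is a finite sum of indecomposable injectives, so it is finite-dimensional in each degree by Theorem~\ref{T:LZ}. Hence $\omega=\Hom(-,I)^*$ is an exact functor from our category to finite-dimensional vector spaces. It is nonzero on every nonzero subobject of $C$. Therefore any object of $\cS'$ killed by $\omega$ lies in $\cS$.

Let a finite-dimensional algebra act on $Y\in\cS'$, and put $X=\omega(Y)$. If $\Phi$ is coherent and $\Phi(X)=0$, then $\Phi(Y)\in\cS'$ is killed by $\omega$, by \eqref{Eq:exact}. So $\Phi(Y)$ lies in $\cS$ and is good. By Proposition~\ref{P:criterion}, $Y$ is indecomposably finite. Thus all objects of $\cS'$ are good, contradicting the maximality of $\cS$.
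\end{proof}

\begin{Theorem}\label{T:main}
Let $Y$ be a finitely copresented unstable module, and let a finite-dimensional $\F_p$-algebra $\Lambda$ act on $Y$ by $\cA$-linear maps. Then $Y$ is indecomposably finite over $\Lambda$. In particular, this holds for $\Lambda=\End_\cU(Y)$.
\end{Theorem}

\begin{proof}
We prove this for $Y\in\cL_r$ and all $\Lambda$ by induction on $r$, the case $r=-1$ being trivial. Choose $\delta\colon I^0\to I^1$, $e$ and $h\colon N\to I^0$ as in the proof of Theorem~\ref{T:abelian}, and put $K=K_{r,e}$.

Apply Lemma~\ref{L:components}(b) to $\delta h$. In view of \eqref{Eq:ses}, it gives a $K$-$\cA$-submodule $N_0\subset N$ such that $h(N_0)\subset Y$ and $Y/h(N_0)\in\cL_{r-1}$. Consider the $\Lambda$-linear map
\[f\colon\Lambda\otimes N_0\to Y\subset I^0,\qquad\lambda\otimes z\mapsto\lambda h(z).\]
Its source is a finitely generated $K$-$\cA$-module. Let $N_1$ be the largest $K$-$\cA$-submodule contained in $\ker f$. It is $\Lambda$-stable by maximality, and $(\ker f)/N_1\in\cL_{r-1}$ by Lemma~\ref{L:components}(b). We obtain a $\Lambda$-linear map of unstable modules
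\[Q:=(\Lambda\otimes N_0)/N_1\longrightarrow Y\]
whose kernel and cokernel lie in $\cL_{r-1}$.

The action of $\Lambda$ on $Q$ is $K$-$\cA$-linear. By Lemma~\ref{L:noetherian} there is a $\Lambda$-module $X$ with $Q^d\in\add X$ for all $d$. Let $\Phi$ be a coherent functor to $\Lambda'$-modules with $\Phi(X)=0$. Then $\Phi(Q)=0$. The quotient functor $\cU\to\cU/\cL_{r-1}$ is exact and makes $Q\to Y$ an isomorphism, so \eqref{Eq:exact} gives $\Phi(Y)\in\cL_{r-1}$.

By Theorem~\ref{T:abelian}(b), $\Phi(Y)$ is finitely copresented, and $\Lambda'$ acts on it by $\cA$-linear maps. By induction it is indecomposably finite over $\Lambda'$. Proposition~\ref{P:criterion} now applies to $Y$.
\end{proof}

\subsection{Summands of symmetric powers}

A monoid $M$ acting linearly on $V$ acts on $S(V)$ by algebra endomorphisms. Unlike for groups, the field matters.

\begin{Example}\label{E:four}
Let $M=\{1,a,b,0\}$, where all products of elements other than $1$ equal $0$. For $t\in k^\times$ let $M$ act on $V=kx\oplus ky$ by
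\[ax=y,\qquad bx=ty,\qquad ay=by=0,\]
with $0$ acting as zero. For $d\ge1$, both $a$ and $b$ kill every monomial of degree $d$ except $x^d$. So $kx^d\oplus ky^d$ is a summand of $S^d(V)$. On it $a$ is a nonzero nilpotent operator and $b=t^da$. These summands are indecomposable, and they are pairwise nonisomorphic if $t$ has infinite order.
\end{Example}

\begin{Theorem}\label{T:monoid}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item For every finite monoid $M$ and every finite-dimensional $kM$-module $V$, the symmetric algebra $S(V)$ is indecomposably finite over $kM$.
\item The field $k$ is algebraic over a finite field.
\end{enumerate}
In particular, $\F_q[x_1,\dots,x_n]$ is indecomposably finite as a module for the monoid $M_n(\F_q)$, for all $n$ and $q$.
\end{Theorem}

\begin{proof}
If (b) fails, then $k^\times$ has an element of infinite order, and (a) fails by Example~\ref{E:four}.

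Assume (b). Since $M$ is finite, $V=k\otimes_{\F_q}V_0$ for a finite subfield $\F_q$ and an $\F_qM$-module $V_0$. Let $W$ be $V_0$ viewed as an $\F_pM$-module. The extension $\F_q/\F_p$ is separable, so $V$ is a summand of $k\otimes_{\F_p}W$. Hence $S^d(V)$ is a summand of $k\otimes_{\F_p}S^d(W)$. By the Krull--Schmidt theorem it suffices to treat $S(W)$ over $\F_pM$.

Now $S(W)$ is the polynomial part of $H^*(W^*)$, with degrees doubled if $p$ is odd. It is an unstable algebra, finite over the Dickson algebra, so it is finitely copresented by Lemma~\ref{L:fg}. Every linear endomorphism of $W$ induces an $\cA$-linear endomorphism of $S(W)$. Thus Theorem~\ref{T:main} applies with $\Lambda=\F_pM$.
\end{proof}

For groups, the multiplicity of each summand of $S^d(V)$ is a quasi-polynomial in $d$ for large $d$, see \cite{KS,BC}. This part of the theory does not extend to monoids.

\begin{Example}\label{E:notpoly}
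Let $M=M_2(\F_p)$ act on $V=\F_px\oplus\F_py$, and let $\theta\colon V\to S^d(V)$ be $M$-linear, with $d\ge1$. The projection onto $\F_px$ fixes $x$, so $\theta(x)=cx^d$ for a scalar $c$. Applying a matrix that sends $x$ to $v$ gives $\theta(v)=cv^d$ for all $v$. For $c\ne0$ this formula is additive exactly when $d$ is a power of $p$. So $\dim\Hom_M(V,S^d(V))$ is $1$ for those $d$, and $0$ otherwise.

By Theorem~\ref{T:monoid}, this dimension is a finite linear combination of multiplicities of summands. Hence at least one multiplicity is not eventually quasi-polynomial.
\end{Example}

\subsection{Summands of cohomology}

All cohomology is taken with coefficients in $\F_p$.

\begin{Corollary}\label{C:cohomology}\leavevmode
\begin{enumerate}
\item Every Noetherian unstable algebra $K$ is indecomposably finite over $\End_\cU(K)$. This applies to the equivariant cohomology $H_G^*(X)$ of a finite $G$-CW complex $X$, for any compact Lie group $G$.
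\item For a finite group $G$, the cohomology $H^*(G)$ is indecomposably finite as a module for $\mathrm{Out}(G)$, for the monoid $\End(G)$, and for the double Burnside ring generated by homomorphisms and transfers.
\item Fix a finite collection of finite groups, and view each $H^d(-)$ as a functor on this collection with respect to all homomorphisms and transfers. Then the $H^d(-)$, $d\ge0$, have only finitely many indecomposable summands up to isomorphism. The same holds for the Mackey functors $H^d(-)$ on the subgroups of a fixed finite group.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) follows from Theorems~\ref{T:abelian}(c) and~\ref{T:main}, since $H_G^*(X)$ is Noetherian \cite{Qu}. Maps induced by homomorphisms and transfers commute with Steenrod operations, and indecomposable finiteness is preserved by restriction along algebra homomorphisms. This gives (b). For (c), apply Theorem~\ref{T:main} to the finitely copresented module $\bigoplus_iH^*(G_i)$, where the $G_i$ are the given groups. Take $\Lambda$ to be generated by the projections onto the summands and by the operations in question.
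\end{proof}

\begin{Remark}
The results of \cite{KS,Sy13} come with a bound on the degree in which a summand first appears. Our proof uses ascending chain conditions, and gives no explicit bound of this kind.
\end{Remark}

\end{document}
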